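\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PT}{{\mathcal P}{\mathcal T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{{\bf R}\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{H}^0}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\perf}{\mathrm{perf}_{\mathrm{dg}}}
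\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\dBr}{\mathrm{dBr}}
\newcommand{\Lotimes}{\otimes^{\bf L}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Secondary $K$-theory without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorem that, over any commutative ring $k$,
To\"en's secondary Grothendieck ring agrees with the Bondal--Larsen--Lunts ring
of smooth proper pretriangulated dg categories. The proof comes down to one
tensor--Hom adjunction. In the accompanying results on Brauer groups, we replace
the theory of noncommutative motives by one integer, the rank modulo $p$ of the
Euler form. This reproves Tabuada's injectivity theorems over fields. Together
with the finite generation of numerical Grothendieck groups, it also shows that
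$H^2_{\et}(\mathrm{Spec}(k),\bbG_m)$ embeds into the secondary Grothendieck ring
for every $k$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a commutative ring $k$. In a \emph{dg category} over $k$ the morphisms form
complexes of $k$-modules; our conventions are collected in \S\ref{sec:dg}. Two
finiteness conditions, due to Kontsevich, single out the dg categories which
resemble smooth proper schemes: $\cA$ is \emph{smooth} when its diagonal bimodule
is compact, and \emph{proper} when each $\cA(x,y)$ is compact in $\cD(k)$. As in
\cite{Tab}, we call $\cA$ \emph{pretriangulated} when every compact dg
$\cA$-module is isomorphic in $\cD(\cA)$ to a representable one. In particular,
$\Ho(\cA)$ is then idempotent complete.

Two Grothendieck rings have been built from these notions. The first, $\PT(k)$,
goes back to Bondal, Larsen, and Lunts \cite{BLL}. It has one generator for each
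smooth proper pretriangulated dg category up to quasi-equivalence. It has one
relation $[\cB]=[\cA]+[\cC]$ for each semi-orthogonal decomposition of
$\Ho(\cB)$ into admissible subcategories $\Ho(\cA)$ and $\Ho(\cC)$. The product
of $[\cA]$ and $[\cB]$ is $[\perf(\cA\Lotimes\cB)]$.

The second is To\"en's \emph{secondary Grothendieck ring} $K_0^{(2)}(k)$; see
\cite[\S5.4]{Lectures}. It has one generator for each smooth proper dg category
up to Morita equivalence, and one relation $[\cB]=[\cA]+[\cC]$ for each short
exact sequence $0\to\cA\to\cB\to\cC\to0$ of such dg categories. The product of
$[\cA]$ and $[\cB]$ is $[\cA\Lotimes\cB]$.

\begin{theorem}[Tabuada {\cite[Thm.~1.1]{Tab}}]\label{thm:main}
For every commutative ring $k$, the assignment $[\cA]\mapsto[\cA]$ is a ring
isomorphism $\PT(k)\simeq K_0^{(2)}(k)$.
\end{theorem}

The original proof relies on the characterization of smooth proper dg categories
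as dualizable objects \cite{CT} and on the internal Hom of dg categories. From
these it derives a representability theorem, and it concludes through an
auxiliary third ring. A second proof in \cite{Tab}, valid over fields, invokes
the representability theorem of Bondal and Van den Bergh \cite{BV}. The proof in
\S\ref{sec:proof} uses none of this. Its only non-formal step is the adjunction
\eqref{eq:key}, where smoothness and properness enter once each, in the form in
which they are defined.

The compactness statement that we extract from \eqref{eq:key} is not new. It is
due to To\"en and Vaqui\'e \cite[Lem.~2.8]{TV}. Anno and Logvinenko
\cite[Cor.~2.15]{AL} obtain it by commuting direct sums, as we do, and the
adjunction goes back to Cartan and Eilenberg \cite[Ch.~IX]{CE}. Compared with a
proof of Theorem \ref{thm:main} assembled from those sources, ours therefore
offers economy but no new idea. Remark \ref{rk:floor} shows that the splitting
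theorem behind Theorem \ref{thm:main} itself implies this statement. The new
argument of this note is in \S\S\ref{sec:rank}--\ref{sec:brauer}. It concerns the
injectivity theorems, which take up the larger part of \cite{Tab}.

\section{Applications}

Write $X:=\mathrm{Spec}(k)$. The dg algebras which are invertible up to Morita
equivalence are the \emph{dg Azumaya algebras}, and their Morita classes form the
\emph{derived Brauer group} $\dBr(k)$. To\"en \cite{Azumaya} identified it with
$H^1_\et(X,\bbZ)\times H^2_\et(X,\bbG_m)$; for a field it is the usual Brauer
group $\Br(k)$. We denote by $A_\alpha$ a dg Azumaya algebra attached to
$\alpha\in H^2_\et(X,\bbG_m)$. Dg Azumaya algebras are smooth and proper, so
there is a multiplicative map
\begin{equation}\label{eq:can}
\dBr(k)\too K_0^{(2)}(k)\,,\qquad A\mapsto[A]\,.
\end{equation}

\begin{theorem}[Tabuada {\cite[Thms.~2.5 and 2.7]{Tab}}]\label{thm:fields}
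Let $k$ be a field, $A$ and $B$ central simple $k$-algebras, and $p$ a prime
dividing the index $\ind(A^\op\otimes B)$. If $k$ has characteristic $0$ or $p$,
then $[A]\neq[B]$ in $K_0^{(2)}(k)$. In particular, \eqref{eq:can} is injective in
characteristic zero, and injective on the $p$-primary part of $\Br(k)$ in
characteristic $p$.
\end{theorem}

The proofs in \cite{Tab} pass through noncommutative Chow and numerical motives,
their semi-simplicity, and a cancellation argument. The sequel \cite{Tab2} treats
all fields and avoids semi-simplicity, but still argues by cancellation of
motives. Here the theorem is reduced to the fact that the $1\times1$ matrix
$(d^2)$ has rank zero modulo $p$ when $p\mid d$. The same argument yields a
statement that we have not found in the literature.

\begin{theorem}\label{thm:rings}
For every commutative ring $k$, the map $\alpha\mapsto[A_\alpha]$ from
$H^2_\et(X,\bbG_m)$ to $K_0^{(2)}(k)$ is injective.
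\end{theorem}

\begin{corollary}
Over any commutative ring, two ordinary Azumaya algebras with the same class in
$K_0^{(2)}(k)$ are Morita equivalent. If $H^1_\et(X,\bbZ)=0$, for instance if $k$
is a normal noetherian domain, then \eqref{eq:can} is injective.
\end{corollary}

\begin{remark}[Earlier results]
Theorem \ref{thm:rings} contains the separation of torsion from non-torsion
classes of $H^2_\et(X,\bbG_m)$ obtained in \cite[Thm.~2.3]{Tab}, without the
hypotheses made there on $k$ and $K_0(k)$. It also contains the affine cases of
the two main theorems of \cite{Tab2}. Some statements of those papers involve the
factor $H^1_\et(X,\bbZ)$ as well; we make no claim about that factor.
\end{remark}

\section{Background on dg categories}\label{sec:dg}

This section recalls only foundational material, for which \cite{Keller} is a
general reference.

\subsection{Modules}\label{sub:modules}
We write $\cD(\cA)$ for the derived category of right dg $\cA$-modules; its
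direct sums are computed objectwise. An object $M$ is \emph{compact} if
$\Hom_{\cD(\cA)}(M,-)$ preserves direct sums. The compact objects form the thick
subcategory $\cD_c(\cA)$ generated by the representable modules $\cA(-,x)$, and
$\perf(\cA)$ denotes its dg enhancement by cofibrant modules. Tensoring over
$\cA$ with a cofibrant module preserves quasi-isomorphisms.

Every dg category has a cofibrant replacement. It has the same objects, and its
Hom complexes are cofibrant over $k$. If the Hom complexes of $\cA$ are cofibrant,
then so are the values of every cofibrant $\cA$-module, and
$\cA^e:=\cA^\op\otimes\cA$ computes the derived tensor product; see
\cite[\S\S2--4]{Morita}. In that case a bimodule $E$ consists of complexes
$E(x,y)$, contravariant in $x$ and covariant in $y$. The diagonal bimodule is
$\Delta(x,y):=\cA(x,y)$.

\subsection{Morita equivalences}\label{sub:morita}
The dg category $\perf(\cA)$ is pretriangulated and Morita equivalent to $\cA$.
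Two pretriangulated dg categories are Morita equivalent if and only if they are
quasi-equivalent. Smoothness and properness are Morita invariant
\cite[\S2.2]{TV}. Being smooth, proper, or pretriangulated is preserved by
$\cA\mapsto\cA^\op$.

Let $\Hmo(k)$ be the localization of the category of dg categories at the Morita
equivalences. A morphism of $\Hmo(k)$ with cofibrant source and pretriangulated
target is represented by a dg functor.

\subsection{Short exact sequences}\label{sub:exact}
A sequence $\cA\to\cB\to\cC$ in $\Hmo(k)$ is \emph{short exact} if
$\cD_c(\cA)\to\cD_c(\cB)$ is fully faithful and $\cD_c(\cB)\to\cD_c(\cC)$ induces
an equivalence up to direct summands $\cD_c(\cB)/\cD_c(\cA)\to\cD_c(\cC)$. (The
words ``up to direct summands'' make no difference here, by Lemma \ref{lem:orth}.)
Every full dg subcategory $\cA\subseteq\cB$ fits into such a sequence, whose third
term is the dg quotient $\cB/\cA$; see \cite{Drinfeld} and \cite[\S4]{Keller}.

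Replace each term by a cofibrant replacement of its $\perf$, and then the first
term by its essential image. By \S\ref{sub:morita}, any short exact sequence
thereby becomes a sequence of dg functors between pretriangulated dg categories
\begin{equation}\label{eq:ses}
0\too\cA\subseteq\cB\stackrel{Q}{\too}\cC\too0\,,
\end{equation}
in which $\cA$ is a full dg subcategory of $\cB$. We always use this form.

\subsection{Orthogonals}\label{sub:orth}
A full triangulated subcategory $\cS\subseteq\cT$ is \emph{right admissible} if
the inclusion has a right adjoint, and \emph{admissible} if it has both adjoints.
Let $\cS^\perp$ consist of the objects $t$ with $\Hom(\cS,t)=0$, and define
${}^\perp\cS$ dually. We use the following facts and their duals; see
\cite[\S1]{BK} and \cite{Verdier}.
\begin{itemize}
\item[(a)] For $t\in\cS^\perp$, we have $\Hom_\cT(-,t)=\Hom_{\cT/\cS}(-,t)$.
\item[(b)] If $\cS$ is right admissible, then every $t\in\cT$ lies in a triangle
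$s\to t\to t'\to s[1]$ with $s\in\cS$ and $t'\in\cS^\perp$. Thus
$\cT=\langle\cS^\perp,\cS\rangle$, and every semi-orthogonal decomposition with
two terms has this form.
\end{itemize}
For pretriangulated $\cA\subseteq\cB$, we write $\cA^\perp$ and ${}^\perp\cA$ for
the full dg subcategories of $\cB$ on the two orthogonals of $\Ho(\cA)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \S\ref{sub:morita}, the two rings have the same generators and the same
products of generators. It remains to compare the relations. We use a classical
observation, together with Theorem \ref{thm:split} below.

\begin{lemma}\label{lem:orth}
If $\Ho(\cA)$ is right admissible in \eqref{eq:ses}, then $Q$ restricts to a
quasi-equivalence $\cA^\perp\to\cC$.
\end{lemma}

\begin{proof}
By (a) and (b), $\Ho(\cA^\perp)\to\Ho(\cB)/\Ho(\cA)$ is an equivalence. Hence
$\Ho(\cA^\perp)\to\Ho(\cC)$ is an equivalence up to direct summands. Its source
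is closed under direct summands in $\Ho(\cB)$, so it is idempotent complete, and
the functor is an equivalence. Since it commutes with shifts, $Q$ induces
quasi-isomorphisms on the Hom complexes of $\cA^\perp$.
\end{proof}

A relation of $\PT(k)$ has the form $[\cB]=[\cA]+[\cA^\perp]$, with $\Ho(\cA)$
admissible. By Lemma \ref{lem:orth}, $\cA^\perp$ is Morita equivalent to
$\cB/\cA$. So this relation holds in $K_0^{(2)}(k)$.

Conversely, consider a sequence \eqref{eq:ses} with smooth proper terms. By
Theorem \ref{thm:split}, $\Ho(\cA)$ is admissible. By Lemma \ref{lem:orth},
$\cA^\perp$ is quasi-equivalent to $\cC$, hence smooth, proper, and
pretriangulated. By Theorem \ref{thm:split} again, $\Ho(\cA^\perp)$ is
admissible. So $[\cB]=[\cA]+[\cA^\perp]=[\cA]+[\cC]$ holds in $\PT(k)$.

Theorem \ref{thm:main} is thus reduced to the following statement, which is the
splitting theorem \cite[Thm.~4.4]{Tab}.

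\begin{theorem}\label{thm:split}
Let $\cA\subseteq\cB$ be a full inclusion of pretriangulated dg categories, with
$\cA$ smooth and $\cB$ proper. Then $\Ho(\cA)$ is admissible in $\Ho(\cB)$.
\end{theorem}

\begin{proof}
We may assume that the Hom complexes of $\cB$ are cofibrant. Fix $b\in\cB$, and
let $M$ be a cofibrant resolution of the right dg $\cA$-module
$\cB(-,b)|_{\cA}$. To a right dg $\cA$-module $N$ attach the bimodule
$$
[M,N](x,y):=\Hom_k(M(y),N(x))\,.
$$
The functor $[M,-]$ is right adjoint to the functor $M\otimes_\cA-$ from
bimodules to right modules. Both preserve quasi-isomorphisms, because $M$ and the
complexes $M(y)$ are cofibrant. They therefore remain adjoint on derived
categories. As $M\otimes_\cA\Delta=M$, we obtain, naturally in $N$,
\begin{equation}\label{eq:key}
\Hom_{\cD(\cA)}(M,N)\simeq\Hom_{\cD(\cA^e)}(\Delta,[M,N])\,.
\end{equation}
Since $\cB$ is proper, each $M(y)$ is compact in $\cD(k)$, so $[M,-]$ preserves
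direct sums. Since $\cA$ is smooth, $\Hom_{\cD(\cA^e)}(\Delta,-)$ preserves direct
sums. By \eqref{eq:key}, $M$ is compact.

As $\cA$ is pretriangulated, $M\simeq\cA(-,a)$ in $\cD(\cA)$ for some $a\in\cA$.
Taking $H^0$ gives $\Hom_{\Ho(\cB)}(x,b)\simeq\Hom_{\Ho(\cA)}(x,a)$, naturally in
$x\in\Ho(\cA)$. Thus the inclusion has a right adjoint. Applying this to
$\cA^\op\subseteq\cB^\op$ gives the left adjoint.
\end{proof}

\begin{remark}[Converse]\label{rk:floor}
Let $\cA$ be smooth and proper, and $M$ any dg module whose values are compact.
Adjoin to $\cA$ an object $\ast$ with $\cB(x,\ast):=M(x)$, $\cB(\ast,x):=0$, and
$\cB(\ast,\ast):=k$. The resulting dg category $\cB$ is proper. A right adjoint to
$\cD_c(\cA)\to\cD_c(\cB)$ must send $\cB(-,\ast)$ to $M$. Hence Theorem
\ref{thm:split} implies that $M$ is compact, which is the To\"en--Vaqui\'e lemma
for $\cA$.
\end{remark}

\section{Euler ranks}\label{sec:rank}

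Fix a prime $p$ and a homomorphism from $k$ to a field $F$. Given a smooth proper
dg category $\cA$, consider on $K_0(\cA):=K_0(\cD_c(\cA))$ the integer-valued
bilinear form
$$
\chi_\cA([M],[N]):=\sum_n(-1)^n\dim_F H^n\big(\RHom_\cA(M,N)\Lotimes_kF\big)\,.
$$

\begin{definition}
The \emph{Euler rank} $r(\cA)\in\{0,1,\ldots,\infty\}$ is the rank of $\chi_\cA$
modulo $p$. Explicitly, it is the supremum of the $n$ for which some $n\times n$
determinant $\det(\chi_\cA(x_i,y_j))$, with $x_i,y_j\in K_0(\cA)$, is not
divisible by $p$.
\end{definition}

The Euler rank is Morita invariant, and $r(k)=1$. The ideas of reducing modulo
$p$ and of obtaining finiteness from Hochschild homology are both taken from
\cite{Tab}. In fact, for $k=F$, the number $r(\cA)$ is the dimension of the space
of morphisms from the unit to the numerical motive of $\cA$ with
$\bbF_p$-coefficients. Our point is that this number suffices, and that its two
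basic properties can be checked directly.

\begin{proposition}[Additivity]\label{prop:add}
Given a short exact sequence \eqref{eq:ses} with smooth proper terms, we have
$r(\cB)=r(\cA)+r(\cC)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:split}, $\Ho(\cA)$ is admissible on both sides. This gives
two decompositions
$$
K_0(\cB)=K_0(\cA)\oplus K_0({}^\perp\cA)\,,\qquad
K_0(\cB)=K_0(\cA)\oplus K_0(\cA^\perp)\,.
$$
Use the first in the first variable of $\chi_\cB$, and the second in the second
variable. The complex $\cB(x,y)$ is acyclic for $x\in{}^\perp\cA$, $y\in\cA$, and
also for $x\in\cA$, $y\in\cA^\perp$. So $\chi_\cB$ is block diagonal, and its
first block is $\chi_\cA$.

By Lemma \ref{lem:orth} and its dual, $Q$ identifies both $K_0({}^\perp\cA)$ and
$K_0(\cA^\perp)$ with $K_0(\cC)$. By \S\ref{sub:orth}(a), the map
$\cB(x,y)\to\cC(Qx,Qy)$ is a quasi-isomorphism whenever $y\in\cA^\perp$. Hence the
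second block is $\chi_\cC$.
\end{proof}

\begin{proposition}[Finiteness]\label{prop:fin}
Let $\cA$ be a smooth proper dg category.
\begin{itemize}
\item[(i)] If $F$ has characteristic $0$ or $p$, then $r(\cA)<\infty$.
\item[(ii)] The same holds in every other characteristic.
\end{itemize}
\end{proposition}

Item (ii) rests on a deeper cited theorem. It is not used for Theorem
\ref{thm:fields}.

\begin{proof}
We may assume that $\cA$ is pretriangulated, so that each element of $K_0(\cA)$
is the class of an object. Put $\cA_F:=\cA\Lotimes_kF$. Extension of scalars
preserves compact objects and the diagonal bimodule, so $\cA_F$ is smooth and
proper over $F$. The integer $\chi_\cA(x,y)$ is the Euler characteristic of
$\cA_F(x,y)$.

(i) We use the mechanism of Shklyarov's Riemann--Roch formula \cite[\S1]{Shk}.
The Hochschild homology group
$$
H:=HH_0(\cA_F)=H^0(\Delta\Lotimes_{\cA_F^e}\Delta)
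$$
is finite dimensional. Indeed, $-\Lotimes_{\cA_F^e}\Delta$ takes representable
bimodules to Hom complexes of $\cA_F$, and $\Delta$ lies in the thick subcategory
which they generate.

Recall that $HH_0$ is functorial in dg functors, that $HH_0(\perf(F))=F$, and
that under this identification the class of the identity of a complex is its
Euler characteristic; see \cite[\S1.3]{Shk}. The dg functor
$\cA_F(x,-)\colon\cA_F\to\perf(F)$ therefore induces a linear form
$\lambda_x\colon H\to F$ such that
$$
\lambda_x([\mathrm{id}_y])=\chi_\cA(x,y)\cdot1_F\,.
$$
Consequently, every determinant $\det(\chi_\cA(x_i,y_j))$ of size greater than
$\dim_FH$ vanishes in $F$. By the assumption on $F$, it is divisible by $p$.

(ii) For a smooth proper dg category over a field of positive characteristic, the
quotient of $K_0$ by the kernel of the Euler form is a free abelian group of
finite rank \cite[Thm.~6.1]{Tab3}. Apply this to $\cA_F$. Determinants of size
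greater than that rank vanish in $\bbZ$.
\end{proof}

By Propositions \ref{prop:add} and \ref{prop:fin}, the Euler rank defines a
homomorphism of additive groups
\begin{equation}\label{eq:r}
r\colon K_0^{(2)}(k)\too\bbZ\,,\qquad r([k])=1\,.
\end{equation}

\section{Proof of Theorems \ref{thm:fields} and \ref{thm:rings}}\label{sec:brauer}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $D$ be the division algebra Morita equivalent to $A^\op\otimes B$, and $d$ its
index. If $[A]=[B]$, then multiplication by $[A^\op]$ gives $[D]=[k]$. Take $F=k$
in \eqref{eq:r}. The group $K_0(D)$ is generated by the free module $D$, and
$\chi_D(D,D)=\dim_kD=d^2$. Since $p\mid d$, we get $r(D)=0$, whereas $r(k)=1$.
Hence $[A]\neq[B]$.

For the last assertion, note that a non-trivial Brauer class has index greater
than $1$, and that this index is divisible by $p$ if the class is $p$-primary.
\end{proof}

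For Theorem \ref{thm:rings} we need some standard facts. Let $\cG\to X$ be the
$\bbG_m$-gerbe of class $\alpha$.
\begin{itemize}
\item[(1)] The map $\alpha\mapsto A_\alpha$ is a homomorphism to $\dBr(k)$, and
$\perf(A_\alpha)$ is the dg category of $\alpha$-twisted perfect complexes, that
is, of perfect complexes of weight $1$ on $\cG$; see \cite{Azumaya}.
\item[(2)] Such a complex $P$ has a rank $\rk(P)$, which is a locally constant
function on $X$. Its determinant \cite{KM} is a line bundle on $\cG$ of weight
$\rk(P)$.
\item[(3)] If $\cG$ carries a line bundle of weight $n$, then $n\alpha=0$; see
\cite[\S3.1]{Lieblich}.
\end{itemize}
The weight in (2) can be checked \'etale locally on $X$, where it is the identity
$\det(t\cdot\mathrm{id}_P)=t^{\rk(P)}$. The closest precedent for what follows is
the study of motives of dg Azumaya algebras in \cite[App.~B]{TVdB}.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
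By (1), it suffices to show that $[A_\alpha]=[k]$ implies $\alpha=0$. Let $s$ be a
point of $X$ and $F$ its residue field. The ranks at $s$ of the $\alpha$-twisted
perfect complexes form a subgroup $d\bbZ\subseteq\bbZ$, with $d\geq0$. Given two
such complexes, $\RHom(P,P')$ is the perfect complex on $X$ whose pull-back to
$\cG$ is $P^\vee\Lotimes P'$. Therefore
$$
\chi_{A_\alpha}(P,P')=\rk_s(P)\cdot\rk_s(P')\,.
$$
If a prime $p$ divided $d$, then the Euler rank attached to $F$ and $p$ would
vanish on $A_\alpha$, contradicting \eqref{eq:r}. Hence $d=1$.

Choose $P$ with $\rk_s(P)=1$. It has rank $1$ on an open and closed neighborhood
$U$ of $s$, and (2) and (3) give $\alpha|_U=0$. Being quasi-compact, $X$ is a
finite disjoint union of open and closed subsets on which $\alpha$ vanishes. Thus
$\alpha=0$.
\end{proof}

\begin{remark}[Dependence on Proposition \ref{prop:fin}(ii)]
Item (i) alone shows, for every $k$, that $[A_\alpha]=[A_\beta]$ forces
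$\alpha-\beta$ to be torsion. Indeed, run the above argument for $\alpha-\beta$,
taking $p=\mathrm{char}(F)$, or any prime if $\mathrm{char}(F)=0$. It gives
$d\neq0$, and then $d(\alpha-\beta)=0$ on an open and closed neighborhood of $s$.
Item (i) also suffices for Theorem \ref{thm:rings} itself when $X$ is connected
and has a point of characteristic zero, since one point $s$ is then enough. Thus
none of the results of \cite{Tab} recovered in this note depends on item (ii).
\end{remark}

\end{document}
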